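\documentclass[aip,rsi,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Optimal field range for in-situ magnetometry with atomic quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum gas can act as its own magnetometer if microwave pulses spread the atoms over several Zeeman levels, which are then counted in one shot. Existing sequences of this kind pay for accuracy with field range. Here we determine the widest range over which projection-noise-limited accuracy is possible. For $N$ independent atoms with $d\ge4$ levels, Rabi frequencies up to $\Omega$ and a duration $T$, it is $\min\{(N/\ln N)^{(d-2)/2},(\Omega T)^2\}$ Ramsey fringes, up to constant factors. We construct a sequence with a fixed number of chirped pulses that covers such a range with an error arbitrarily close to that of an ideal Ramsey measurement, and we prove that no sequence or estimator can improve on this scaling. For $10^5$ atoms of $^{87}$Rb we also give a simpler ten-pulse sequence that is immune to the amplifier gain and covers $\pm2.5$~mG with a projection noise below $3~\mu$G. All results are analytical.
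\end{abstract}

\maketitle

\section{Introduction}

The magnetic field that matters in a quantum-gas experiment is the one at the atoms, where no external probe can be placed. Krinner, Stewart, Pazmi\~no and Schneble \cite{Krinner} showed that this field can be recorded in every run by driving six microwave transitions of $^{87}$Rb and imaging the populations of seven levels. They demonstrated an accuracy of $55~\mu$G, and inferred $25~\mu$G within a window of $\pm0.5$~mG for optimized pulses. Gvozdiovas \emph{et al.} \cite{Gvozdiovas} recently reached about $8~\mu$G over roughly $\pm2$~mG with two weak pulses and partial-transfer imaging. Both methods work on the slopes of Rabi resonances. Their windows are therefore about one linewidth wide, and widening them costs accuracy in proportion. Reference~\onlinecite{Gvozdiovas} remarks that repeated measurements with different pulse lengths would relieve this compromise. For clocks, the range can be extended with several ensembles that are interrogated for different times \cite{Rosenband,Borregaard,Kessler,Zheng}. Direkci, Endres and Gefen \cite{Direkci} approach the projection-noise limit over arbitrarily wide ranges by repeatedly measuring ancilla qubits. These approaches need additional ensembles or measurements. Parallel Ramsey interferometers have also been run within a single cloud \cite{Ahmed}. To our knowledge, however, the range attainable with one cloud, one final readout and finite microwave power has not been determined.

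We find this range up to constant factors. It grows from a fixed number of fringes to a power of the atom number, with a factor $\sqrt{N/\ln N}$ for each added level, until it meets a ceiling set by the microwave power. The loss of accuracy can be made arbitrarily small. Dividing the cloud into parallel two-level interferometers, the direct analogue of the multi-ensemble schemes, provably gives at most half of this exponent.

We draw on several known ideas. The geometric ladder of phases is that of Refs.~\onlinecite{Rosenband,Borregaard,Kessler}. Packing a long signal curve into a bounded space goes back to Shannon \cite{Shannon}, and curves on tori are used for this purpose in analog coding \cite{Vaishampayan,Campello}. Chirped pulses are an established way to broaden Ramsey and echo sequences \cite{Niemeyer,Genov}. Our power bound is related to the trace formula for the energy of NMR pulses \cite{Epstein} and to bounds on frequency-integrated Fisher information in ac sensing \cite{Polloreno,Allen}.

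Section II states the result and constructs the pulse sequence. Section III derives its accuracy and proves the two limits on the range. Section IV works out a simplified, self-calibrating sequence for the parameters of Ref.~\onlinecite{Krinner}.

\section{Method and Implementation}

\subsection{Setting and main result}

Consider $N$ independent atoms with levels $\ket0,\dots,\ket{d-1}$, all initially in $\ket0$, in a static field $B_0+b$. In the frame rotating with the level energies at $B_0$, and in the rotating-wave approximation,
\be
H/\hbar=bG+V(t),\qquad G=\sum_j g_j\ket j\bra j .
\label{eq:H}
\ee
The drive $V(t)$ acts on a set of individually addressable, field-sensitive transitions that connects all levels. It has no diagonal elements and obeys $|V_{ij}|\le\Omega/2$, but is otherwise arbitrary. One of the transitions is $\ket0\leftrightarrow\ket1$, with slope $\gamma=|g_1-g_0|$. We write $\Gamma$ and $g_*$ for the largest and the smallest nonzero value of $|g_i-g_j|$.

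At time $T$ the atoms in each level are counted. The counts are multinomial with probabilities $p_j(b)$, and an estimate $\hat b$ is formed from them. Let $\sigma^2(b)=\langle(\hat b-b)^2\rangle$, which includes bias and wrongly assigned fringes, and let $\bar\sigma^2$ be its average over a window $|b|\le W/2$. Our benchmark is
\be
\sigma_0=\frac{1}{\gamma T\sqrt N},
\ee
the error of an ideal Ramsey measurement on $\ket0\leftrightarrow\ket1$ that uses all atoms for the whole time, with the fringe known in advance.

For $^{87}$Rb we take $\ket0=\ket{F=1,m_F=-1}$ and $\ket1=\ket{2,-2}$, so that $\gamma=2\pi\times2.1$~kHz/mG. The standard quantum limit is $\sigma_0\gamma/\Gamma$. It equals $\sigma_0$ for $\ket{1,-1}$ and its three microwave partners, and about $3\sigma_0/4$ for the seven levels of Ref.~\onlinecite{Krinner}. The optimized pulses of that work last 1.7~ms in total, for which $\sigma_0=0.14~\mu$G at $N=10^5$.

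Let $W_K$ be the supremum of the widths $W$ for which some drive and some estimator achieve $\bar\sigma\le K\sigma_0$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $d\ge4$ and $K>1$. There are constants $c,C>0$, depending only on $K$ and the level scheme, such that for all $N\ge C$ and $\Omega T\ge C$,}
\be
\begin{gathered}
cM\le\gamma W_KT\le CM,\\
M=\min\Big\{\Big(\frac{N}{\ln N}\Big)^{(d-2)/2},\ (\Omega T)^2\Big\}.
\end{gathered}
\label{eq:main}
\ee
\emph{The lower bound is attained by non-overlapping pulses whose number is bounded in terms of $d$ alone. The same sequence has $\sigma(b)\le2\sigma_0$ at every field in the window.}
\medskip

The number of Ramsey fringes in the window is $\gamma WT/2\pi$. Below, $c$ and $C$ denote constants of the same kind whose values may change from line to line.

\subsection{Principle of operation}
\label{sec:ideal}

We first use instantaneous pulses. One long interferometer supplies the accuracy. Short, weak stages then reuse the same atoms to identify the fringe, and each of them occupies only one new level.

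\emph{Phases.} Put $k=d-2$. Fix $\beta\in(0,1)$ so small that
\be
\frac{1+4\beta}{(1-\beta)^3}<K^2,\qquad\frac{3}{(1-\beta)^3}<4,
\label{eq:beta}
\ee
and let $T_1=(1-\beta)T$. For an integer $m\ge2$ and a ratio $r\ge3$, both chosen later, define
\be
\theta_i=u_ib,\qquad u_i=\frac{\gamma T_1}{m\,r^{i-1}},\qquad i=1,\dots,k+1 .
\ee
The window is $|\theta_{k+1}|\le1$, so that
\be
\gamma WT_1=2m\,r^k .
\label{eq:W}
\ee

Let $\mathcal M$ be the space of all $\theta=(\theta_1,\dots,\theta_{k+1})$ with the first $k$ entries taken modulo $2\pi$ and the last in $[-1,1]$. Distances in $\mathcal M$ are measured by the largest coordinate difference. Any two fields in the window obey
\be
\mathrm{dist}[\theta(b),\theta(b')]\ge\min\{u_1|b-b'|,\ \pi/r\}.
\label{eq:ladder}
\ee
To see this, take the first $i$ with $u_i|b-b'|\le\pi$, which exists because $u_{k+1}W=2$. The distance is at least $u_i|b-b'|$, and this exceeds $\pi/r$ if $i>1$.

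It thus suffices to make the populations an \emph{embedding} of $\mathcal M$, that is, a smooth one-to-one function $P(\theta)$ with a one-to-one derivative. Since $\mathcal M$ is compact, an embedding satisfies $|P(\theta)-P(\theta')|\ge c\,\mathrm{dist}(\theta,\theta')$. This inequality survives, with $c/2$, under any perturbation that is small enough together with its first derivatives. We call such perturbations $C^1$-small.

\emph{Target functions.} Define the positive radii
\be
\begin{aligned}
\rho_k&=2+\sin\theta_{k+1},\\
\rho_{i-1}&=4^{k-i+1}+\rho_i\cos\theta_i\qquad(i=k,\dots,2),
\end{aligned}
\ee
and the vector $X=(\rho_1,\rho_2\sin\theta_2,\dots,\rho_k\sin\theta_k)$. Its first two entries give $\rho_2$ and $\theta_2$ as polar coordinates. Then $\rho_2$ and the third entry give $\rho_3$ and $\theta_3$, and so on, until $\rho_k$ gives $\theta_{k+1}$. Hence $X$ determines $\theta_2,\dots,\theta_{k+1}$ smoothly. Now form the $k$-component vector
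\be
A=(3,\dots,3)+(\cos\theta_1,\sin\theta_1,0,\dots,0)+\frac{X}{m\max|X|}.
\ee

The map $\theta\mapsto(e^{im\theta_1},A)$ is an embedding. Indeed, two different angles $\theta_1$ with the same $e^{im\theta_1}$ change the second term of $A$ by at least $2\sin(\pi/m)\ge4/m$, whereas the third term can change by at most $2/m$. So $\theta_1$, and with it $X$, is recovered smoothly. Each component obeys $A_i>1$ and is a finite sum
\be
A_i=\sum_n c_{i,n}e^{in\cdot\theta},\qquad n\in\{-1,0,1\}^{k+1}.
\ee

\emph{Pulses.} Number the levels so that each $j\ge1$ is coupled to an earlier one, and use only these $d-1$ transitions. They form a tree. A phase common to all pulses on one transition can therefore be absorbed into the basis states, even if it depends on $b$. In particular, each transition may have its own origin of time.

In the interaction picture of $bG$, a pulse on $\ket i\leftrightarrow\ket j$ at the time $t_n=n\cdot u/(g_j-g_i)$ acts as
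\be
\exp\big[-i\nu\,(a_ne^{in\cdot\theta}\ket j\bra i+\mathrm{h.c.})\big],
\label{eq:weak}
\ee
where $\nu a_n$ sets its area and phase, and $\nu>0$ is small. Since $r\ge3$, we have $|n\cdot u|\le3u_1/2$, and the numbers $n\cdot u$ are ordered lexicographically in $n$. The order of the pulses is thus independent of $r$. All expansions in $\nu$ below hold together with their first $\theta$ derivatives.

The \emph{main stage} opens with a $\pi/2$ pulse that prepares $(\ket0+\ket1)/\sqrt2$ at $t=0$. Pulses (\ref{eq:weak}) on the same transition, at times $t_n\ge0$, create a population difference $z=2\nu\,\mathrm{Im}\sum_na_ne^{in\cdot\theta}+O(\nu^2)$. Because $A_1$ is real, its terms $n$ and $-n$ can be merged into one with $t_n\ge0$. We can therefore choose the $a_n$ so that
\be
z=\nu A_1+O(\nu^2),\qquad\Theta=m\theta_1+O(\nu).
\label{eq:z}
\ee
Here $\Theta$ is the azimuth of the Bloch vector at time $T_1$ in the frame of Eq.~(\ref{eq:H}), suitably oriented.

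At $T_1$ three pulses close the stage with a three-outcome (trine) measurement \cite{Peres}. The first moves the amplitudes $\psi_\pm$ of $(\ket0\pm\ket1)/\sqrt2$ into the two levels, placing $\psi_+$ in the one that is coupled to $\ket2$. The second transfers $2/3$ of that population to $\ket2$. The third forms $(\psi_+/\sqrt3\pm i\psi_-)/\sqrt2$. Up to labeling, the three populations are
\be
q_l=\tfrac13\big[1+\sqrt{1-z^2}\cos(\Theta-2\pi l/3)\big],\quad l=0,1,2.
\label{eq:trine}
\ee
For $0<z<1$ they are positive and determine $\Theta$ and $z$ smoothly.

One further stage follows for each $j=3,\dots,d-1$. It applies the pulses (\ref{eq:weak}) with $a_n=c_{j-1,n}$ to the transition that leads into the still empty level $\ket j$. The transfer amplitude is $-i\nu A_{j-1}+O(\nu^2)$, so the transferred fraction $f_j$ obeys
\be
\sqrt{f_j}=\nu A_{j-1}+O(\nu^2).
\label{eq:f}
\ee

By Eqs.~(\ref{eq:z}) and (\ref{eq:f}), the map $(e^{i\Theta},z/\nu,\sqrt{f_3}/\nu,\dots)$ is a $C^1$-small perturbation of $(e^{im\theta_1},A)$. It is therefore an embedding for small $\nu$. The final populations are all positive, and undoing the stages in reverse order recovers the $f_j$ and $q_l$ from them smoothly. Hence $P(\theta)$ is an embedding too. It does not depend on $r$, $N$ or $\Omega T$.

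\subsection{Implementation at finite microwave power}
\label{sec:chirp}

\emph{Spacing the pulses.} Some of the ideal pulses coincide or lie very close together. Between consecutive pulses of a stage we insert a double echo: a wait $t_w$, a $\pi$ pulse, a wait $2t_w$, the inverse $\pi$ pulse, and a wait $t_w$. It acts on the transition of that stage ($\ket0\leftrightarrow\ket1$ in the main stage), with $t_w=u_1/|g_j-g_i|$. The echo multiplies both levels by a common phase and leaves $P(\theta)$ unchanged. Successive stages are separated by $u_1/\Gamma$.

All pulses are now at least $2\tau\equiv u_1/\Gamma$ apart. Each still carries a phase $n\cdot\theta$ with a fixed integer vector $n$. Even with imperfect echoes, no phases other than the $\theta_i$ can therefore appear. Allowing a time $\tau$ at either end, the total duration is at most $T_1+C'T/m$, where $C'$ depends only on the level scheme. We fix $m$ so that this is at most $T$.

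\emph{Chirping the pulses.} We replace the pulse at time $t_0$ by
\be
V_{ji}(t)=\sqrt\alpha\,w\,\chi\Big(\frac{t-t_0}{\tau}\Big)e^{-i\alpha(t-t_0)^2/2}.
\ee
The envelope $0\le\chi\le1$ is smooth, vanishes outside $[-1,1]$, and equals 1 on $[-\frac12,\frac12]$. The sweep rate $\alpha$ is the same for all pulses, while the complex number $w$ is chosen for each.

With $\delta=(g_j-g_i)b$, set
\be
s=\sqrt\alpha\,(t-t_0-\delta/\alpha),\quad L=\sqrt\alpha\,\tau,\quad x=\frac{\delta}{\alpha\tau}.
\ee
In the interaction picture the coupling has the phase $\delta t_0+\delta^2/2\alpha-s^2/2$. The first term is that of the ideal pulse. The second is common to all pulses on the transition and drops out. What remains is the propagator $S(x)$ generated, in the time $s$, by
\be
h(s)=w\,\chi(x+s/L)\,e^{-is^2/2}\ket j\bra i+\mathrm{h.c.}
\ee
We claim that, for fixed $w$, $|x|\le\frac14$ and $L\ge1$,
\be
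\|\partial_xS\|\le C,\qquad\lim_{L\to\infty}|S_{ji}(0)|^2=1-e^{-2\pi|w|^2}.
\label{eq:LZ}
\ee

On $|s|\le L/4$ we have $\chi=1$. This part of the evolution does not depend on $x$, and its transition probability tends to the Landau--Zener value \cite{Zener} in Eq.~(\ref{eq:LZ}). On the two outer intervals $L/4\le|s|\le5L/4$, let
\be
Q=\frac{iw}{s}\,\chi(x+s/L)\,e^{-is^2/2}\ket j\bra i+\mathrm{h.c.},
\ee
so that $Q=O(L^{-1})$ and $\partial_sQ=h+O(L^{-2})$. The substitution $\psi=e^{-iQ}\tilde\psi$ replaces $h$ by
\be
\begin{aligned}
\tilde h&=e^{iQ}he^{-iQ}-\int_0^1e^{iaQ}(\partial_sQ)e^{-iaQ}\,da\\
&=\tfrac i2[Q,h]+O(L^{-2}).
\end{aligned}
\ee
The commutator is diagonal and of order $L^{-1}$, so each outer propagator is diagonal up to $O(L^{-1})$. This gives the limit in Eq.~(\ref{eq:LZ}). A derivative in $x$ acts only on $\chi$ and preserves all these orders. Integrating $\|\partial_x\tilde h\|=O(L^{-1})$ over a length $L$ gives the bound on $\partial_xS$.

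By Eq.~(\ref{eq:LZ}), a fixed $|w|$ reproduces the transfer probability of any ideal pulse, including a $\pi$ pulse, within any preset tolerance once $L$ is large. This probability fixes a two-level unitary up to diagonal phases on either side. For $S(0)$ these phases do not depend on $b$. They can be compensated pulse by pulse through $\arg w$, leaving only final phases that do not affect the populations.

We take $\sqrt\alpha=\Omega/(2\max|w|)$, which respects the bound on the drive. Then $L$ is a constant multiple of $\Omega T$, and Eq.~(\ref{eq:W}) gives
\be
x=x_0\theta_{k+1},\qquad|x_0|\le\frac{\Gamma W}{2\alpha\tau}\le\frac{Cr^k}{(\Omega T)^2}.
\ee
Thus $S(x)$ is a function on $\mathcal M$ that differs from $S(0)$ by $O(x_0)$, together with its derivative.

The exact populations of the chirped sequence are consequently a function on $\mathcal M$. This function is as $C^1$-close to the ideal $P$ as we wish, provided that $\Omega T\ge C$ and $r^k\le c(\Omega T)^2$. With Eq.~(\ref{eq:ladder}) we obtain $p_j(b)\ge c$ and
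\be
|p(b)-p(b')|\ge c_1\min\{\gamma T|b-b'|,\ 1/r\}
\label{eq:sep}
\ee
throughout the window, with a constant $c_1>0$.

\section{Characterization of performance}

\subsection{Accuracy of the field reconstruction}

\emph{Fisher information.} The information per atom is $I(b)=\sum_j(\partial_bp_j)^2/p_j$. Merging outcomes cannot increase it, so for ideal pulses $I\ge\sum_l(\partial_bq_l)^2/q_l$.

Let $\phi_l=m\theta_1-2\pi l/3$. Wherever $\phi_l$ is at least $\beta$ away from $\pi$ (modulo $2\pi$), Eqs.~(\ref{eq:z}) and (\ref{eq:trine}) give
\be
\frac{(\partial_bq_l)^2}{(\gamma T_1)^2\,q_l}\to\frac{1-\cos\phi_l}{3}\qquad(\nu\to0),
\ee
uniformly in $b$ and $r$. The three limits sum to 1, and none exceeds $2/3$. At any field, at most one $\phi_l$ lies within $\beta$ of $\pi$. This happens on a fraction $3\beta/\pi$ of each fringe, and hence on less than a fraction $2\beta$ of the window.

We now fix $\nu$ small enough, and after it the tolerances of Sec.~\ref{sec:chirp}. Since the populations are bounded away from zero, a $C^1$-small change of $P$ changes $I/(\gamma T)^2$ only slightly. The chirped sequence therefore has
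\be
I(b)\ge(1-\beta)^3\gamma^2T^2
\label{eq:I}
\ee
outside the exceptional fraction $2\beta$, and at least one third of this value inside it.

\emph{Estimator.} Let $\hat p$ be the measured relative populations, and let $\tilde b$ be a field in the window that minimizes $|\hat p-p(\tilde b)|$. We apply one step of Fisher scoring,
\be
\hat b=\tilde b+\lambda(\tilde b)\cdot[\hat p-p(\tilde b)],\qquad\lambda_j=\frac{\partial_bp_j}{p_jI},
\ee
and clip the result to the window, which can only reduce the error.

Write $\Delta=\hat p-p(b)$, and suppose that $|\Delta|<c_1/2r$. Then $|p(\tilde b)-p(b)|\le2|\Delta|<c_1/r$, and Eq.~(\ref{eq:sep}) yields $\gamma T|\tilde b-b|\le2|\Delta|/c_1$. The state $\psi(b)$ at time $T$ obeys
\be
\|\partial_b\psi\|\le\Gamma T,\qquad\|\partial_b^2\psi\|\le(\Gamma T)^2
\label{eq:smooth}
\ee
for every drive, if we set $g_0=0$. Together with the lower bounds on $p_j$ and $I$, this gives $|\lambda|\le C/\gamma T$ and $|\partial_b\lambda|\le C$. Since $\lambda\cdot\partial_bp=1$, Taylor's theorem shows that, before clipping,
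\be
|\hat b-b-\lambda(b)\cdot\Delta|\le C|\Delta|^2/\gamma T .
\ee

For multinomial counts, $\langle(\lambda\cdot\Delta)^2\rangle=1/NI$ and $\langle|\Delta|^4\rangle\le C/N^2$. Hoeffding's inequality \cite{Hoeffding} states that a frequency in $n$ trials exceeds its mean by $\epsilon$ with probability at most $e^{-2n\epsilon^2}$, and likewise for a deficit. So $|\Delta|\ge c_1/2r$ has probability at most $2d\,e^{-Nc_1^2/2dr^2}$, and in that event the error is at most $W$. Altogether,
\be
\sigma(b)\le\frac1{\sqrt{NI(b)}}+\frac{C}{\gamma TN}+\sqrt{2d}\,We^{-Nc_1^2/4dr^2}.
\label{eq:err}
\ee

Finally we choose $r^k=c_2M$ with a small constant $c_2$. For large $N$ and $\Omega T$ this gives $r\ge3$ and meets the conditions of Sec.~\ref{sec:chirp}. It also gives $r^2\le c_2^{2/k}N/\ln N$ and $\gamma WT\le CN^{k/2}$. For small enough $c_2$, the last two terms of Eq.~(\ref{eq:err}) are then $O(\sigma_0/\sqrt N)$. Equations (\ref{eq:I}) and (\ref{eq:beta}) now give $\bar\sigma\le K\sigma_0$ and $\sigma(b)\le2\sigma_0$. By Eq.~(\ref{eq:W}), $\gamma WT\ge2mc_2M$, which is the lower bound in Eq.~(\ref{eq:main}).

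\subsection{Range limit set by the number of levels}

Consider now any drive, of any strength, and any estimator with $\bar\sigma\le\sigma_*\equiv K\sigma_0$. Call a field in the window \emph{good} if $\sigma(b)\le\sqrt2\sigma_*$. The good fields have total length at least $W/2$.

The vector $\xi(b)=(\sqrt{p_j(b)})_j$ lies on the unit sphere in $\mathbb R^d$. For two fields with $D=|\xi(b)-\xi(b')|\le1$, the distributions $\mathcal P,\mathcal P'$ of the counts have the overlap
\be
\sum\sqrt{\mathcal P\mathcal P'}=(1-D^2/2)^N\ge e^{-ND^2}.
\ee
Multiply $|b-b'|\le|\hat b-b|+|\hat b-b'|$ by $\sqrt{\mathcal P\mathcal P'}$, sum over the counts, and use the Cauchy--Schwarz inequality. For good fields this gives
\be
|b-b'|\le3\sigma_*e^{ND^2}.
\label{eq:two}
\ee

Divide $\mathbb R^d$ into cubic cells of diameter $D_0=\sqrt{\ln N/8N}$. At most $CD_0^{1-d}$ of them meet the sphere. Consider the good fields that $\xi$ maps into one cell, and let $b_0$ be one of them. By Eq.~(\ref{eq:two}), they all lie within $3\sigma_*N^{1/8}$ of $b_0$. By Eq.~(\ref{eq:smooth}), $\xi(b)$ differs there from the vector with entries
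\be
\zeta_j(b)=|\psi_j(b_0)+(b-b_0)\,\partial_b\psi_j(b_0)|
\ee
by $O(N^{-3/4})$, which is less than $N^{-1/2}$ for large $N$.

Among these fields choose a maximal set $b_1<\dots<b_n$ with spacings above $3e^9\sigma_*$. By Eq.~(\ref{eq:two}), neighbors differ by more than $3/\sqrt N$ in $\xi$, and thus by more than $1/\sqrt N$ in $\zeta$. Each $\zeta_j$ is convex, so it consists of at most two monotone pieces. Its values at the $b_i$ lie in an interval of length $D_0+2/\sqrt N$. Summing the increments of all $d$ components gives
\be
(n-1)/\sqrt N\le2d\,(D_0+2/\sqrt N).
\ee
By maximality, the good fields of the cell have total length at most $6e^9\sigma_*n\le C\sigma_*\sqrt ND_0$. Summing over the cells, we find
\be
\gamma WT\le CD_0^{2-d}\le C\,(N/\ln N)^{(d-2)/2}.
\label{eq:levels}
\ee

The same argument limits parallel interferometers. If the atoms are divided in fixed proportions among $d/2$ separate pairs of levels, then $\xi$ is confined to a product of $d/2$ circular arcs. This set meets at most $CD_0^{-d/2}$ cells, so that $\gamma WT\le C(N/\ln N)^{(d-2)/4}$, whatever pulses are applied to each pair.

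\subsection{Range limit set by the microwave power}

The second limit follows from a sum rule that holds for every allowed drive:
\be
\int_{-\infty}^{\infty}I(b)\,db\le C\gamma\,\Omega^2T^3 .
\label{eq:sum}
\ee
The reason is that an atom gathers information only while part of its amplitude is in levels with $g_j\ne g_0$. A bounded drive can put it there only for a limited range of fields.

Let $U(t)$ be the propagator, and let $\Pi$ project on the levels with $g_j\ge g_0$. Let $a(b)$ be the determinant of $\Pi U(t)\Pi$ on these levels. No singular value of this block exceeds 1, so the smallest is at least $|a|$. An atom that started in $\ket0$ is therefore found at time $t$ with $g_j<g_0$ with probability at most $1-|a|^2$.

The determinant is the survival amplitude of the state $\ket e$ in which fictitious noninteracting fermions fill the levels of $\Pi$. This state is the nondegenerate top eigenstate of the many-fermion $G$, with a gap of at least $g_*$. We subtract its eigenvalue from $G$, which leaves $|a|$ unchanged for real $b$. The many-fermion drive has norm at most $v=d^2\Omega$, and $\bra eV\ket e=0$.

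The function $a(b)$ is entire. Since now $G\le0$, the evolution is contractive for $\mathrm{Im}\,b\ge0$, so $|a|\le1$ there. At $b=iy$ with $y>0$, the component $\varphi$ orthogonal to $\ket e$ obeys $\partial_t\|\varphi\|\le-yg_*\|\varphi\|+v$. Hence $\|\varphi\|\le v/yg_*$, and $|\partial_ta|\le v\|\varphi\|$ gives $|1-a(iy)|\le v^2t/yg_*$. The Poisson formula for the bounded, nonnegative harmonic function $1-\mathrm{Re}\,a$ then yields
\be
\int\frac{y^2[1-\mathrm{Re}\,a(b)]}{b^2+y^2}\,db=\pi y[1-\mathrm{Re}\,a(iy)]\le\frac{\pi v^2t}{g_*}.
\ee
Letting $y\to\infty$ and using $1-|a|^2\le2(1-\mathrm{Re}\,a)$, we get $\int(1-|a|^2)\,db\le2\pi v^2t/g_*$. Reversing the signs of $G$ and $b$ gives the same bound for the levels with $g_j>g_0$. The probability $\ell(t,b)$ of finding $g_j\ne g_0$ thus obeys $\int\ell\,db\le4\pi v^2t/g_*$.

Returning to a single atom, with $g_0=0$, we have
\be
\begin{aligned}
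I\le4\|\partial_b\psi\|^2&\le4\Big(\int_0^T\|G\psi(t)\|\,dt\Big)^2\\
&\le4\Gamma^2T\int_0^T\ell\,dt .
\end{aligned}
\ee
Integration over $b$ proves Eq.~(\ref{eq:sum}).

The van Trees inequality \cite{Gill} states that any estimator obeys $\int\mu\sigma^2\ge[N\int\mu I+\int\mu'^2/\mu]^{-1}$ for a smooth probability density $\mu$ that vanishes at the ends of the window. Take $\mu=(2/W)\cos^2(\pi b/W)$, for which $\mu\le2/W$ and $\int\mu'^2/\mu=4\pi^2/W^2$. If $\bar\sigma\le K\sigma_0$, then
\be
\frac1{2K^2}\le\frac{C(\Omega T)^2}{\gamma WT}+\frac{4\pi^2}{N(\gamma WT)^2}.
\ee
For $\Omega T\ge1$ this requires $\gamma WT\le C(\Omega T)^2$. Together with Eq.~(\ref{eq:levels}), this completes the proof of the theorem.

\section{Application: a self-calibrating field tag for rubidium}

The theorem assumes calibrated couplings, and our construction gives only a small constant $c$. We therefore add a simpler sequence with explicit numbers. It has one coarse and one fine phase, and combines quadrature readout \cite{Li,Zheng} with the cancellation of pulse-induced phases used in auto-balanced Ramsey spectroscopy \cite{Sanner}. We take $N=10^5$ and $|b|\le2.5$~mG. All Rabi frequencies are multiplied by an unknown common gain $\kappa\in[0.89,1.13]$, which covers $\pm1$~dB and is constant during a shot.

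\emph{Sequence.} We number the transitions as in Ref.~\onlinecite{Krinner}. Transitions 1, 2, 3 lead from $\ket{1,-1}$ to $\ket{2,0},\ket{2,-1},\ket{2,-2}$. Transition 4 leads from $\ket{2,0}$ to $\ket{1,1}$, and 5, 6 lead on to $\ket{2,1},\ket{2,2}$. Their slopes are $\gamma_i/2\pi\approx(0.7,1.4,2.1,0.7,1.4,2.1)$~kHz/mG. A rectangular pulse, resonant at $B_0$, with Rabi frequency $\kappa\gamma_iB_R$ and duration $y/\gamma_i$ has the transfer probability
\be
\eta=\frac{\kappa^2B_R^2}{\Lambda^2}\sin^2\frac{\Lambda y}2,\qquad\Lambda^2=b^2+\kappa^2B_R^2 .
\ee
For $\Lambda y\le\pi$ it increases with $\kappa$ and decreases with $|b|$. Below, fields are given in mG and scaled times in mG$^{-1}$.

The first two pulses split the cloud, with $B_R=4$. On transition 1 we use $y=0.45$, which gives $0.46\le\eta\le0.73$. On transition 4 we use $y=0.7$, for which the two factors of $\eta$ exceed $0.669$ and $0.898$. Each of $\ket{1,\pm1}$ then holds at least $n_0=0.27N$ atoms on average.

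Transitions 2, 5, 3 and 6 then each receive two pulses with $B_R=1.4$ and $y=0.5$. With a dark time $Y_i/\gamma_i$ and a phase step $\varphi_i$, whose sign is taken relative to that of the Zeeman shift, the transferred fraction is
\be
f_i=\tfrac E2\,[1+\cos(bY_i+\Phi-\varphi_i)].
\ee
The contrast and the pulse phase,
\be
E=4\eta(1-\eta),\quad\Phi=2\arg\Big(\cos\frac{\Lambda y}2+\frac{ib}{\Lambda}\sin\frac{\Lambda y}2\Big),
\ee
are the same for all four transitions. Here $0.082\le\eta\le0.149$, so $0.30\le E\le0.51$. From $\partial_y\Phi=b/(1-\eta)$ and $\eta\le\sin^2(\kappa B_Ry/2)$ we find
\be
0.5\le\Phi/b\le0.528,\qquad|\Phi|\le1.32<\pi/2 .
\label{eq:coarse}
\ee

We first apply the pairs 2 and 5, with no dark time and with $\varphi=\pi/2$ and $-\pi/2$. The pairs 3 and 6 follow, with $Y=10$ and with $\varphi=0$ and $\pi/2$. These two are interleaved, so that their dark times overlap. The ten pulses take 1.36~ms, and no nominal Rabi frequency exceeds $2\pi\times3.0$~kHz. The optimized sequence of Ref.~\onlinecite{Krinner} takes 1.7~ms and uses up to $2\pi\times3.1$~kHz.

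\emph{Reconstruction.} The $f_i$ follow from ratios of the final counts. With $\Psi=bY+\Phi$,
\be
\begin{gathered}
E=f_2+f_5,\qquad\sin\Phi=(f_2-f_5)/E,\\
Ee^{i\Psi}=(2f_3-E)+i(2f_6-E),\\
b=(\Psi-\Phi)/Y .
\end{gathered}
\label{eq:closed}
\ee
We select the branch of $\Psi$ that puts $b$ closest to $\Phi/0.514$. The gain $\kappa$ has dropped out exactly.

\emph{Projection noise.} The errors $\delta f_i$ are uncorrelated. To leading order in $1/N$, their variances are at most $f_i/n_0$ for $i=2,5$ and $f_i/[n_0(1-E)]$ for $i=3,6$. Differentiating Eq.~(\ref{eq:closed}) gives
\be
\begin{aligned}
E\cos\Phi\,\delta\Phi={}&(1-\sin\Phi)\,\delta f_2-(1+\sin\Phi)\,\delta f_5,\\
E\,\delta\Psi={}&2\cos\Psi\,\delta f_6-2\sin\Psi\,\delta f_3\\
&+(\sin\Psi-\cos\Psi)(\delta f_2+\delta f_5).
\end{aligned}
\ee
With $J=\sin\Psi+\cos\Psi$, it follows that
\be
n_0\,\mathrm{Var}(\Psi-\Phi)\le\frac{3-J^2}{E}+\frac{2-J+J^3}{E(1-E)}<21 .
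\ee
The last step uses $E\ge0.30$ and $E(1-E)\ge0.21$. On $|J|\le\sqrt2$ the resulting cubic is largest at $J\approx-0.39$, where it equals 20.6. The standard deviation of the field is thus below $\sqrt{21/n_0}/Y<2.8~\mu$G.

\emph{Fringe errors.} Suppose that $|\delta\Phi|\le0.095$ and $|\delta\Psi|\le0.5$. By Eq.~(\ref{eq:coarse}), the correct branch then differs from the coarse value by at most $0.069+0.095/0.514+0.595/Y<\pi/Y$, so it is selected.

By Hoeffding's inequality, the following statements all hold except with probability $12e^{-20}$. At least 26\,000 atoms enter each of the pairs 2 and 5, and at least 12\,000 enter each of the pairs 3 and 6. Moreover, $|\delta f_{2,5}|\le0.02$ and $|\delta f_{3,6}|\le0.03$. In that case $|\delta\Psi|\le\arcsin(0.1\sqrt2/0.30)<0.5$.

For $\Phi$, note that $(\sqrt{f_5},\sqrt{f_2})$ has length $\sqrt E$ and polar angle $\Phi/2+\pi/4$. The event $|\delta\Phi|>0.095$ is a union of two half-planes in the measured $(f_5,f_2)$. On them this vector is displaced by at least $\sqrt E\sin0.0475$. The binomial relative entropy is at least the squared change of $\sqrt f$. Given the atom numbers above, the Chernoff bound for each half-plane is therefore $\exp(-26\,000\,E\sin^20.0475)<e^{-17.5}$. In total, a wrong fringe is chosen with probability below $10^{-7}$.

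This window is five times that of Ref.~\onlinecite{Krinner}, where the same widening would need five times larger couplings. The figure of $2.8~\mu$G covers projection noise and a common gain error only. It should not be compared directly with the $25~\mu$G of that work, which includes timing errors and pulse-to-pulse field noise of $\pm100~\mu$G, or with the measured value of Ref.~\onlinecite{Gvozdiovas}.

\section{Conclusions}

We have shown that the proportional trade-off between accuracy and range in single-shot in-situ magnetometry can be removed without extra ensembles, intermediate measurements or feedback. A fixed number of pulses comes arbitrarily close to the ideal Ramsey error, on average over a window of order $\min\{(N/\ln N)^{(d-2)/2},(\Omega T)^2\}$ fringes. No drive and no estimator can do so over a window that is wider by more than a constant factor. For the seven rubidium levels the first term grows as $(N/\ln N)^{5/2}$, so for large clouds it is the microwave power that limits the range.

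The theorem is a statement about the model (\ref{eq:H}). It assumes a static, homogeneous field, linear Zeeman shifts, and no decoherence or detection noise. The chirps must also stay narrow enough to address single transitions. Schemes with entangled atoms or additional readouts, such as those of Refs.~\onlinecite{Kessler,Direkci}, lie outside the model. The sharp constants in Eq.~(\ref{eq:main}) remain open, as does the optimal range when each coupling has its own unknown gain.

\end{document}
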